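\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\bf Functional aspects of general Hardy inequalities.\\ Sharp constants and hidden energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V\'azquez and Zographopoulos found that the energy attached to the critical inverse square potential differs from the principal value of the Hardy functional by a hidden energy. We prove the corresponding formula, and identify the energy class, for every inequality $\int|\nabla u|^p\ge\langle V,|u|^p\rangle$ with $1<p<\infty$. The domain is arbitrary and the potential may be a distribution.

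We then determine when the hidden energy is present. If $V\ge0$ and the inequality has no extremal, it appears if and only if the constant is sharp. For $V\ge 0$ and $p\ne2$ it appears exactly when the energy class fails to be a vector space. For the inverse power potential we also obtain its optimal rate of growth.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain containing the origin, and let $c_*=(N-2)^2/4$. V\'azquez and Zuazua \cite{vz00} solved the equation $u_t=\Delta u+c_*u/|x|^2$ in the completion $H$ of $C_0^\infty(\Omega)$ with respect to the Hardy functional. V\'azquez and Zographopoulos \cite{vzo} proved that $H$ is the weighted space $\HH$ obtained from the transformation $u=|x|^{-(N-2)/2}v$ of \cite{bv}, and that
\begin{equation}\label{old}
\begin{split}
\|u\|_H^2&=\int_\Omega|x|^{2-N}|\nabla v|^2dx\\
&=\lim_{\ve\to0}\Big(\int_{\Omega\setminus B_\ve}\Big(|\nabla u|^2-c_*\frac{u^2}{|x|^2}\Big)dx-\frac{N-2}{2\ve}\int_{|x|=\ve}u^2\,dS\Big).
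\end{split}
\end{equation}
The surface term may have a positive limit, oscillate or diverge. In an exterior domain a similar term comes from infinity with the opposite sign. We call any such term a \emph{hidden energy}.

Our purpose is to extend this result to arbitrary exponents, potentials and domains, and to find out which inequalities carry a hidden energy. From now on $\Omega$ is any domain of $\R^N$, $N\ge2$, and $1<p<\infty$. The potential $V$ is a real distribution of order at most one, so that it acts on $|\phi|^p\in C^1_0(\Omega)$. For $p=2$ its order is unrestricted. Our only assumption is the Hardy inequality itself:
\begin{equation}\label{hardy}
I[\phi]:=\int_\Omega|\nabla\phi|^p\,dx-\langle V,|\phi|^p\rangle\ge0,\qquad \phi\in C_0^\infty(\Omega).
\end{equation}
For measurable $u:\Omega\to\R$ we define the energy and the energy class by
\begin{gather*}
\E(u)=\inf\big\{\liminf_n I[\phi_n]:\ \phi_n\in C_0^\infty(\Omega),\ \phi_n\to u\ \text{a.e.}\big\},\\
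H=\{u:\E(u)<\infty\}.
\end{gather*}
For $p=2$, the parallelogram law shows that a sequence with $\phi_n\to u$ a.e.\ and $I[\phi_n]\to\E(u)<\infty$ is Cauchy for $I^{1/2}$. In the setting of \eqref{old} we thus recover the space of \cite{vz00,vzo}, with $\E(u)=\|u\|_H^2$.

\medskip

\noindent{\sc The lack of convexity.} Much is known for $p=2$. Hidden energies for further explicit inequalities were computed in \cite{vzo2}. Energy spaces and ground state representations for general classes of Schr\"odinger forms are studied in \cite{pt06,lp,tu}. For $p\ne2$ the functional $I$ need not be convex, and there is no norm to complete. Pinchover and Tintarev asked, for locally bounded $V$, whether $I$ has a natural weakly lower semicontinuous extension, and when it is convex \cite[Problem 6.1]{pt07}. Tak\'a\v{c} and Tintarev \cite{tt} replaced $I$ by its convex envelope $I^{**}$. It is observed in \cite{pt09} that this would give the natural energy space if $I\le CI^{**}$. We shall see that for $p\neq2$ this bound fails for every sharp inequality.

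\subsection*{New results}

\noindent{\bf 1.} Write $a(\xi)=|\xi|^{p-2}\xi$. We call $b\in L^p_\loc(\Omega;\R^N)$ a \emph{Hardy field} if
\begin{equation}\label{field}
\nu:=-\operatorname{div}a(b)-(p-1)|b|^p-V\ge0
\end{equation}
in the sense of distributions. The model is $b=\nabla\log\varphi$, where $\varphi$ is a positive supersolution. The Radon measure $\nu$ splits as $\nu_0+\nu_s$, where $\nu_0$ vanishes on sets of zero $p$-capacity and $\nu_s$ is carried by such a set.

Let $\D$ be the space of bounded, compactly supported functions of $W^{1,p}(\Omega)$, and let $T_ks=\max(-k,\min(s,k))$. As in \cite{b6}, $\T$ is the class of measurable $u:\Omega\to\R$ with $T_ku\in W^{1,p}_\loc(\Omega)$ for all $k$, and $\nabla u=\nabla T_ku$ on $\{|u|<k\}$. On $\T$ we consider Picone's nonnegative Lagrangian \cite{ah} and the associated functional,
\begin{gather*}
L(u)=|\nabla u|^p+(p-1)|ub|^p-p\,a(ub)\cdot\nabla u,\\
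J(u)=\int_\Omega L(u)\,dx+\int_\Omega|u|^p\,d\nu_0 .
\end{gather*}
An \emph{exhaustion} for $u$ is a nondecreasing sequence $\chi_j\in\D$, $0\le\chi_j\le1$, which tends to $1$ quasi-everywhere, with $u$ bounded on each set $\{\chi_j>0\}$. The truncated Hardy functional and the hidden energy are
\[
I[u;\chi]=\int_\Omega\chi|\nabla u|^pdx-\langle V,\chi|u|^p\rangle_0,\qquad
\Lambda(u;\chi)=-\int_\Omega|u|^p\,a(b)\cdot\nabla\chi\,dx .
\]
The pairing $\langle V,\cdot\rangle_0$ is defined in \eqref{pair} and does not depend on $b$. It is the usual integral when $V\in L^1_\loc$ or $V\ge0$.

\begin{theorem}\label{t1}
Hardy fields exist. Every $u\in H$ belongs to $\T$ and has an exhaustion. For every Hardy field and every exhaustion for $u$,
\begin{equation}\label{main}
\E(u)=J(u)=\lim_{j\to\infty}\big(I[u;\chi_j]-\Lambda(u;\chi_j)\big).
\end{equation}
Moreover, $\E=I$ on $C_0^\infty(\Omega)$ if and only if $\nu_s=0$. This is the case when $V\in L^1_\loc(\Omega)$ or $V\ge0$.
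\end{theorem}

In particular, the limiting behavior of $\Lambda(u;\chi_j)$ is the same for all fields. The main point is the equality $\E=J$ on $H$, which has to be obtained without convexity. The proof is in Section \ref{s2}, together with a version for sharp cutoffs that explains the two signs found in \cite{vzo}.

\medskip

\noindent{\bf 2.} In Section \ref{s3} we show that the identity $H=\HH$ also persists.

\begin{theorem}\label{t2}
Let $B\Subset\Omega$ be a ball. There is $\psi\in W^{1,p}_\loc(\Omega)$ such that $b=\nabla\psi$ is a Hardy field with $\nu_0=W\,dx$, where $W$ is bounded and vanishes outside $B$, and
\[
H=\HH:=\Big\{u\in\T:\ \int_\Omega\big(L(u)+W|u|^p\big)dx<\infty\Big\}.
\]
\end{theorem}

For $p=2$ and $u=e^\psi v$, the Lagrangian is $e^{2\psi}|\nabla v|^2$. No boundary condition enters the definition of $\HH$, because it is built into $\psi$.

\medskip

\noindent{\bf 3.} We call \eqref{hardy} \emph{sharp} if it fails for $\lambda V$ whenever $\lambda>1$. Equivalently, $\inf I[\phi]/\|\nabla\phi\|_p^p=0$. An \emph{extremal} is a function $u\in H\setminus\{0\}$ with $\E(u)=0$ and $\nabla u\in L^p(\Omega)$. Section \ref{s4} contains our central result.

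\begin{theorem}\label{t3}
Exactly one of the following cases occurs.

\smallskip\noindent
{\rm(A)} Every $u\in H$ has $\nabla u\in L^p(\Omega)$. Then $H$ is a vector space. If $V\ge0$, then $\E(u)=\int|\nabla u|^pdx-\int|u|^pdV$ on $H$, and $\Lambda(u;\chi_j)\to0$ for every $u\in H$ and every exhaustion.

\smallskip\noindent
{\rm(B)} Some $u\in H$ has $\nabla u\notin L^p(\Omega)$. Then, for every Hardy field of the form $\nabla\psi$, there is $z\in H$ such that
\begin{equation}\label{unb}
\sup_{j\in\mathbb Z}\int_{\{j<\psi<j+1\}}|z\nabla\psi|^p\,dx=\infty,
\end{equation}
and such that each $\ell\in[-\infty,\infty]$ is the limit of $\Lambda(z;\chi_j)$ along some exhaustion. If $p\ne2$, then $H$ is not closed under addition.

\smallskip\noindent
If \eqref{hardy} is not sharp, we are in case {\rm(A)}. If it is sharp and has no extremal, we are in case {\rm(B)}.
\end{theorem}

Thus every sharp Hardy inequality without extremals has a hidden energy. The integrals in \eqref{unb} are averages of that energy over the level sets of $\psi$, which are the spheres in \eqref{old}.

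\medskip

\noindent{\bf 4.} In Section \ref{s5} we return to the inverse power potential. Functions are extended by zero outside $\Omega$.

\begin{theorem}\label{t4}
Let $p\ne N$, $\gamma=(N-p)/p$ and $V=|\gamma|^p|x|^{-p}$. Let $\Omega$ be any domain, with $0\notin\Omega$ if $p>N$. Put
\[
v=|x|^\gamma u,\qquad \Lambda^r(u)=|\gamma|^{p-2}\gamma\,r^{1-p}\int_{|x|=r}|u|^p\,dS.
\]
{\rm(i)} $u\in H$ if and only if $\eta u\in W_0^{1,p}(\Omega)$ for all $\eta\in C_0^\infty(\R^N\setminus\{0\})$ and
\begin{equation}\label{weighted}
\int_\Omega|x|^{p-N}|\nabla v|^2\Big(\frac{|v|}{|x|}+|\nabla v|\Big)^{p-2}dx<\infty .
\end{equation}
{\rm(ii)} For $u\in H$,
\[
\E(u)=\lim_{\ve\to0,\ R\to\infty}\Big(\int_{\ve<|x|<R}\big(|\nabla u|^p-V|u|^p\big)dx-\Lambda^\ve(u)+\Lambda^R(u)\Big).
\]
{\rm(iii)} For $u\in H$, $\Lambda^r(u)=o(|\log r|)$ as $r\to0$ and as $r\to\infty$. If $\Omega$ contains a punctured neighborhood of $0$ or of $\infty$, the rate cannot be improved at that point, and case {\rm(B)} occurs.
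\end{theorem}

For $p=2<N$ and bounded $\Omega\ni0$, parts (i) and (ii) give the result of \cite{vzo} quoted above. For $p=2$ and regular potentials, the first equality in \eqref{main} is the known ground state representation. We have not found Theorem \ref{t3} in the literature, even for $p=2$.

\section{Proper functional setting. General potentials}\label{s2}

Sets of zero $p$-capacity are called polar, and q.e.\ means outside a polar set. Sobolev functions are taken quasicontinuous, and $u\in\T$ is represented by $\lim_kT_ku$. We use the following standard facts, see \cite{hkm}. An inequality between Sobolev functions that holds a.e.\ holds q.e. Strong convergence in $W^{1,p}$ implies convergence q.e.\ of a subsequence. For a compact polar set $K$ there are smooth functions $0\le\rho\le1$, equal to $1$ near $K$, with support arbitrarily close to $K$ and arbitrarily small $W^{1,p}$ norm. The class $\T$ is a lattice, and $\nabla u=\nabla w$ a.e.\ on $\{u=w\}$.

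Local convergence in measure is metrizable. A diagonal argument therefore shows that $\E$ is lower semicontinuous under convergence a.e. Since $\Omega$ is connected, the Poincar\'e inequality and Rellich's theorem give:

\medskip\noindent
(P) \emph{If $f_n\in W^{1,p}_\loc$ and $\nabla f_n$ is bounded in $L^p_\loc$, there are constants $c_n$ such that a subsequence of $f_n-c_n$ converges a.e.\ to a function of $W^{1,p}_\loc$. In particular, if $f_n\to f\in[-\infty,\infty]$ a.e.\ and $f$ is finite on a set of positive measure, then $f\in W^{1,p}_\loc$.}

\subsection{Hardy fields and the Lagrangian}

For $p=2$ the next lemma is due to Jaye, Maz'ya and Verbitsky \cite[Theorem 1.3]{jmv}. We borrow the mollification from \cite{jmv,jmv2}.

\begin{lemma}\label{lfield}
There exists a Hardy field.
\end{lemma}

\pf Exhaust $\Omega$ by domains $\Omega_n\Subset\Omega$. Let $V_n$ be a mollification of $V$ at a scale which tends to zero and is less than $\operatorname{dist}(\Omega_n,\partial\Omega)$. Averaging \eqref{hardy} over translates of $\phi$ shows that $V_n$ satisfies \eqref{hardy} in $\Omega_n$. By \cite[Theorem 2.3]{pt07}, a locally bounded potential satisfying \eqref{hardy} in a domain admits a positive $C^1$ weak solution there. So we have $\varphi_n>0$ with $-\Delta_p\varphi_n=V_n\varphi_n^{p-1}$ in $\Omega_n$. Put $b_n=\nabla\log\varphi_n$ and test with $\eta\varphi_n^{1-p}$:
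\[
\int a(b_n)\cdot\nabla\eta-(p-1)\int|b_n|^p\eta=\int V_n\eta,\qquad\eta\in C_0^\infty(\Omega_n).
\]
Replace $\eta$ by $\eta^m$, where $\eta\ge0$ and $m\ge p$ is an integer. Young's inequality then bounds $b_n$ in $L^p_\loc$. A subsequence of $a(b_n)$ converges weakly in $L^{p'}_\loc$, and we write the limit as $a(b)$. Since $|b_n|^p=|a(b_n)|^{p'}$, weak lower semicontinuity gives \eqref{field}. \qed

Fix any Hardy field. Testing \eqref{field} with $|\phi|^p$ yields
\begin{equation}\label{picone}
I[\phi]=J(\phi)+\int|\phi|^p\,d\nu_s,\qquad\phi\in C_0^\infty(\Omega).
\end{equation}
We set
\[
Du=\nabla u-ub,\qquad G(y,z)=|z|^2(|y|+|z|)^{p-2},\qquad G(y,0)=0 .
\]
The Lagrangian is the first order Taylor remainder of $|\cdot|^p$ at $ub$ with increment $Du$. This gives the first estimate below, which is the simplified energy of \cite[Lemma 2.2]{ptt}. The other two follow from Young's inequality.
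\begin{gather}
L(u)\asymp G(ub,Du),\label{simpl}\\
|\nabla u|^p\le C\big(L(u)+|ub|^p\big),\qquad |ub|^p\le C\big(L(u)+|\nabla u|^p\big).\label{young}
\end{gather}
Here and in the rest of this subsection the constants depend only on $p$. The function $G$ is $p$-homogeneous and increasing in $|z|$. It changes by a bounded factor when $|y|$ or $|z|$ is multiplied by a number in $[1/2,2]$. Moreover,
\begin{gather}
G(y,z+z')\le C\big(G(y,z)+G(y,z')\big),\label{G1}\\
G(y,z)\le C(|y|^p+|z|^p),\qquad|z|^p\le C\big(G(y,z)+|y|^p\big),\label{G2}\\
G(\zeta^2y,\zeta z)\le G(y,z),\qquad0\le\zeta\le1.\label{G3}
\end{gather}
For the last inequality, write the left side as $\zeta^pG(\zeta y,z)$. This is at most $\zeta^pG(y,z)$ if $p\ge2$, and at most $\zeta^{2p-2}G(y,z)$ if $p<2$.

\subsection{Lower semicontinuity}

\begin{lemma}\label{llsc}
Let $u_n\in\T$ converge a.e.\ to a finite function $u$, with $\sup_n\int L(u_n)<\infty$. Then $u\in\T$ and
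\[
\int L(u)\le\liminf\int L(u_n),\qquad\int|u|^pd\mu\le\liminf\int|u_n|^pd\mu
\]
for each Radon measure $\mu\ge0$ that vanishes on polar sets.
\end{lemma}

\pf Let $\Omega'\Subset\Omega$. By \eqref{young}, $T_ku_n$ is bounded in $W^{1,p}(\Omega')$, so it converges weakly to $T_ku$. Hence $u\in\T$.

We use the following theorem \cite{ioffe}. If $f(x,s,\xi)\ge0$ is a Carath\'eodory function, convex in $\xi$, then $\int_{\Omega'}f(x,w,\nabla w)$ is lower semicontinuous under strong $L^p$ convergence of $w$ and weak $L^p$ convergence of $\nabla w$. Apply it to $T_ku_n$ and the integrand $\theta(w)L(w)$, where $\theta\in C_0(-k,k)$ and $0\le\theta\le1$. Letting $\theta\uparrow1$, $k\to\infty$ and $\Omega'\uparrow\Omega$ gives the first inequality.

For the second, pass to a subsequence that realizes the lower limit. By Mazur's lemma, convex combinations of its tails $T_ku_n$ converge to $T_ku$ q.e.\ in $\Omega'$. Convexity and Fatou's lemma give the bound for $\int_{\Omega'}|T_ku|^pd\mu$. Then let $k\to\infty$ and $\Omega'\uparrow\Omega$. \qed

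By \eqref{picone} it follows that $H\subset\T$ and $J\le\E$ on $H$.

\begin{lemma}\label{lD}
We have $\D\subset H$ and $\E=J$ on $\D$. Hence a finite function belongs to $H$ if and only if it is the a.e.\ limit of a sequence in $\D$ on which $J$ is bounded.
\end{lemma}

\pf Let $u_n$ be mollifications of $u\in\D$, supported in a compact set $K\subset\Omega$. Choose compact polar sets $K_n\subset K$ with $\nu_s(K\setminus K_n)<1/n$. Then choose smooth $0\le\rho_n\le1$, equal to $1$ near $K_n$, with $\|\rho_nu_n\|_{W^{1,p}}<1/n$. The functions $\phi_n=(1-\rho_n)u_n$ are uniformly bounded. They tend to $u$ in $W^{1,p}$ and, along a subsequence, q.e. Thus $J(\phi_n)\to J(u)$ and $\int|\phi_n|^pd\nu_s\to0$, and \eqref{picone} gives $\E(u)\le J(u)$. \qed

\subsection{Cutoff approximations}

We now turn approximation with bounded energy into approximation with convergent energy. This replaces the logarithmic cutoffs of \cite{vzo}.

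\begin{lemma}\label{lrec}
For each $u\in H$ there are $U_n\in\D$ such that
\[
|U_n|\le|u|,\qquad U_n\to u\ \text{ and }\ \nabla U_n\to\nabla u\ \text{ a.e.},\qquad L(U_n)\to L(u)\ \text{ in }L^1(\Omega).
\]
Each $U_n$ vanishes where $|u|$ exceeds some constant $k_n$.
\end{lemma}

\pf Take $u_n\in\D$ with $u_n\to u$ a.e.\ and $J(u_n)$ bounded. Then $u_n^\pm$ approximate $u^\pm$ in the same sense. The functions to be constructed for $u^+$ and $u^-$ live on disjoint sets, so we may assume $u,u_n\ge0$. Put $y=ub$.

\emph{Step 1. Freezing the first argument of $G$.} Let
\[
w_n=\min\{(2u_n-u)^+,u\}.
\]
This function is unchanged if $u$ is replaced by $T_ku$ with $k>2\|u_n\|_\infty$. Hence $w_n\in\D$, and it vanishes where $u$ is large. Also $0\le w_n\le u$ and $w_n\to u$ a.e.

We have $Dw_n=0$ on $\{u_n\le u/2\}$ and $Dw_n=Du$ on $\{u_n\ge u\}$. On the remaining set, $u/2<u_n<u$ and $Dw_n=2Du_n-Du$. By \eqref{simpl} and \eqref{G1},
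\[
\int G(y,Dw_n)\le C\int\big(L(u_n)+L(u)\big)\le C'.
\]

\emph{Step 2. Convex combinations.} Let $\omega=|y|^{p-2}$ where $y\ne0$, and $\omega=0$ elsewhere. Consider the reflexive space $X=L^2(\omega\,dx)^N\times L^p(\Omega)^N$.

If $p\ge2$, then $G(y,z)\asymp\omega|z|^2+|z|^p$, so $(Dw_n,Dw_n)$ is bounded in $X$. If $p<2$, split $Dw_n$ into its parts on $\{|Dw_n|\le|y|\}$ and on the complement. This pair is bounded in $X$, and its first component vanishes where $y=0$. In this case we also have $G(y,z)\le|z|^p$, and $G(y,z)\le\omega|z|^2$ where $y\ne0$.

In both cases, Mazur's lemma and \eqref{G1} give finite convex combinations $\hat w_n$ of $\{w_m:m\ge n\}$ and a measurable field $z$ with
\begin{equation}\label{mazur}
\int G(y,D\hat w_n-z)\to0.
\end{equation}
We may assume that $D\hat w_n\to z$ a.e.

By \eqref{G2} this convergence holds in $L^p(K\cap\{u\le k\})$ for every compact $K\subset\Omega$ and every $k$. So, for $\theta\in C_0^\infty(\R)$,
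\[
\nabla\big(\theta(u)\hat w_n\big)\to\theta(u)(z+ub)+u\,\theta'(u)\nabla u\quad\text{in }L^p_\loc.
\]
Since $\theta(u)\hat w_n\to\theta(u)u$ boundedly, the limit equals $\nabla(\theta(u)u)$. Therefore $z=Du$.

\emph{Step 3. Releasing the first argument.} Put $\zeta_n=\hat w_n/u$ and $U_n=\hat w_n^2/u=\zeta_n^2u$, both being zero where $u=0$. The map $(w,s)\mapsto w^2/s$ is Lipschitz on the cone $0\le w\le s$, and $u$ may again be replaced by a truncation. Hence $U_n\in\D$. A direct computation gives
\[
DU_n=\zeta_n(2D\hat w_n-\zeta_nDu).
\]
Since $\zeta_n\to1$ a.e.\ on $\{u>0\}$, we get $U_n\to u$ and $\nabla U_n\to\nabla u$ a.e. By \eqref{G3} and \eqref{G1},
\[
L(U_n)\le C\,G(y,2D\hat w_n-\zeta_nDu)\le C\,G(y,D\hat w_n-Du)+C\,G(y,Du).
\]
The right side converges in $L^1$ by \eqref{mazur}. The generalized dominated convergence theorem gives $L(U_n)\to L(u)$ in $L^1$. \qed

Lemma \ref{llsc} and $|U_n|\le|u|$ also give, for each measure $\mu$ as in that lemma,
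\begin{equation}\label{meas}
\int|U_n|^p\,d\mu\to\int|u|^p\,d\mu .
\end{equation}

\subsection{Connection with the Hardy functional}

\noindent\emph{Proof of Theorem \ref{t1}.} For $u\in H$, the last three lemmas and \eqref{meas} give
\[
J(u)\le\E(u)\le\liminf\E(U_n)=\lim J(U_n)=J(u).
\]
In particular, \eqref{picone} reads $I[\phi]-\E(\phi)=\int|\phi|^pd\nu_s$. So $\nu_s$ depends only on $V$, and it vanishes exactly when $\E=I$ on test functions.

Let $K\subset\Omega$ be compact and polar. Test \eqref{field} with cutoffs $\rho_n$ that shrink to $K$ and tend to zero in $W^{1,p}$. We obtain $\langle V,\rho_n\rangle\to-\nu(K)$. If $V\in L^1_\loc$, this gives $\nu(K)=0$. If $V\ge0$, it gives $\nu(K)=V(K)=0$. In both cases $\nu_s=0$.

For $\rho\in\D$ we define
\begin{equation}\label{pair}
\langle V,\rho\rangle_0=\int\big(a(b)\cdot\nabla\rho-(p-1)|b|^p\rho\big)dx-\int\rho\,d\nu_0.
\end{equation}
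This is the limit of $\langle V+\nu_s,\rho_n\rangle$ along mollifications $\rho_n$ of $\rho$. It is therefore independent of $b$, and it is the integral of $\rho$ against $V$ in the two cases above. Taking $\rho=\chi|u|^p$ we find
\begin{equation}\label{local}
I[u;\chi]-\Lambda(u;\chi)=\int\chi L(u)\,dx+\int\chi|u|^p\,d\nu_0 .
\end{equation}
This is valid if $\chi\in\D$ and $u\in\T$ is bounded on $\{\chi\ne0\}$. It is also valid if $u\in\D$ and $\chi\in W^{1,p}_\loc\cap L^\infty$. Monotone convergence gives \eqref{main}.

It remains to exhibit an exhaustion. By \eqref{young},
\begin{equation}\label{log}
(1+|u|)^{-p}|\nabla u|^p\le C\big(L(u)+|b|^p\big),
\end{equation}
so (P), applied to $\log(1+|T_nu|)$, shows that $\log(1+|u|)\in W^{1,p}_\loc$. Take a smooth $\beta\ge0$ on $\Omega$ with compact sublevel sets, and put
\begin{equation}\label{tau}
\tau=\log(1+|u|)+\beta .
\end{equation}
Then $\chi_j=\min\{1,(j-\tau)^+\}$ is an exhaustion. \qed

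For $V\in L^1_\loc$, the functional $\E$ is thus an explicit extension of $I$ whose sublevel sets are closed under convergence a.e. They are then sequentially closed under weak convergence in $W^{1,p}_\loc$. This answers the first question of \cite[Problem 6.1]{pt07}.

We next consider sharp cutoffs for a field $b=\nabla\psi$. The gradient of $\psi$ vanishes a.e.\ on the preimage of a null set. So the image of the measure $|ub|^pdx$ under $\psi$ has a density, which we call $\Lambda_t(u)$. For locally Lipschitz $\psi$ the coarea formula gives, for a.e.\ $t$,
\[
\Lambda_t(u)=\int_{\{\psi=t\}}|u|^p|\nabla\psi|^{p-1}dS.
\]

\begin{proposition}\label{plevel}
Let $V\in L^1_\loc(\Omega)$, let $\nabla\psi$ be a Hardy field and let $u\in H$. Suppose that $|\nabla u|^p$ and $V|u|^p$ are integrable on each set $\{|\psi|<t\}$. Then, with $s,t$ outside a null set,
\[
\E(u)=\lim_{s\to-\infty,\ t\to\infty}\Big(\int_{\{s<\psi<t\}}\big(|\nabla u|^p-V|u|^p\big)dx-\Lambda_t(u)+\Lambda_s(u)\Big).
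\]
\end{proposition}

\pf By \eqref{young}, $|ub|^p$ is integrable on the same sets. Write \eqref{local} for $U_n$ and $\chi=h(\psi)$, with $h$ Lipschitz and compactly supported. Lemma \ref{lrec}, \eqref{young} and \eqref{meas} allow us to pass to the limit:
\[
\int h(\psi)\big(|\nabla u|^p-V|u|^p\big)dx+\int_\R h'(r)\Lambda_r(u)\,dr=\int h(\psi)\big(L(u)\,dx+|u|^pd\nu_0\big).
\]
Let $s,t$ be Lebesgue points of $r\mapsto\Lambda_r(u)$, and let trapezoidal functions $h$ increase to the indicator of $(s,t)$. Finally let $s\to-\infty$ and $t\to\infty$. \qed

The hidden energy is therefore subtracted where $\psi\to+\infty$ and added where $\psi\to-\infty$.

\section{The classes $H$ and $\HH$ coincide}\label{s3}

\begin{lemma}\label{lideal}
{\rm(i)} If $u,w\in H$, then $\max(|u|,|w|)\in H$.

\noindent{\rm(ii)} If $u\in H$, $w\in\T$, $|w|\le|u|$ and $J(w)<\infty$, then $w\in H$.

\noindent{\rm(iii)} Suppose that $\E$ vanishes only at $0$. Then each sequence $u_n\ge0$ with bounded energy has a subsequence converging a.e.\ to an element of $H$.
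\end{lemma}

\pf We use the criterion of Lemma \ref{lD}. For (i), take approximations $u_n,w_n\in\D$ and form $\max(|u_n|,|w_n|)$. For (ii), form $\max(-|u_n|,\min(w,|u_n|))\in\D$, on which $J$ is at most $J(u_n)+J(w)$.

For (iii), \eqref{log} and (P) give $\log(1+u_n)-c_n\to f$ a.e.\ along a subsequence, with $f$ finite. The $c_n$ are bounded below. If a subsequence tended to $\infty$, then $e^{-c_n}u_n\to e^f$ along it, and $\E(e^f)=0$, which is excluded. So we may assume that $c_n$ converges. Then $u_n$ has a finite limit, which lies in $H$ by lower semicontinuity. \qed

We shall use the following consequence of H\"older's inequality, often called hidden convexity (see \cite{bf}):
\begin{equation}\label{hc}
\Big|\nabla\Big(\sum_k|u_k|^p\Big)^{1/p}\Big|^p\le\sum_k|\nabla u_k|^p .
\end{equation}

\noindent\emph{Proof of Theorem \ref{t2}.} As is usual in criticality theory, we look for a ground state of a perturbed functional. Consider
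\[
F(u)=\E(u)-\kappa\int_B\big(1-e^{-|u|^p}\big)dx,\qquad u\in H,
\]
and note that $F(|u|)=F(u)$. If $\E$ has a nontrivial zero, take $\kappa=0$. Otherwise take $\kappa$ so large that $\inf F<0$, and apply Lemma \ref{lideal}(iii) to a minimizing sequence. In both cases $F$ has a minimizer $\varphi\ge0$, $\varphi\ne0$.

Our variations have the form $w_t=(\varphi^p+t\rho)^{1/p}\in\T$ with $\rho\in\D$. Apart from $|\nabla u|^p$, the terms of $J(u)$ are linear in $|u|^p$. Suppose that $|\nabla w_t|^p-|\nabla\varphi|^p$ has an integrable upper bound. Then $J(w_t)<\infty$. Since $w_t$ is dominated by the maximum of $2\varphi$ and a test function, Lemma \ref{lideal} gives $w_t\in H$. By Theorem \ref{t1},
\begin{equation}\label{var}
\E(w_t)-\E(\varphi)=\int\big(|\nabla w_t|^p-|\nabla\varphi|^p\big)dx-t\langle V,\rho\rangle_0 .
\end{equation}
Where $w_t>0$ we have, with $\xi_t=\nabla w_t/w_t$,
\begin{equation}\label{der}
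\partial_t|\nabla w_t|^p=a(\xi_t)\cdot\nabla\rho-(p-1)|\xi_t|^p\rho .
\end{equation}

\emph{Step 1. Positivity.} Take $\rho=\eta^p$, where $0\le\eta\in C_0^\infty(\Omega)$, and $t>0$. By \eqref{hc},
\[
q_t:=t^{-1}\big(|\nabla w_t|^p-|\nabla\varphi|^p\big)\le|\nabla\eta|^p.
\]
Since $w_t\ge\varphi$, minimality gives $\E(w_t)\ge\E(\varphi)$, that is, $\int q_t\ge\langle V,\eta^p\rangle_0$. Apply Fatou's lemma to $|\nabla\eta|^p-q_t$ as $t\downarrow0$:
\[
\int_{\{\varphi>0\}}\Big(|\nabla\eta|^p-p\,\eta^{p-1}a(\xi_0)\cdot\nabla\eta+(p-1)\eta^p|\xi_0|^p\Big)dx<\infty.
\]
By Young's inequality, $\eta\nabla\varphi/\varphi\in L^p(\{\varphi>0\})$. Now apply (P) to $\log(T_n\varphi+1/n)$. It follows that $\varphi>0$ a.e.\ and $\psi:=\log\varphi\in W^{1,p}_\loc$.

\emph{Step 2. The equation.} Take $\rho=\eta\min\{1,(\psi+k)^+\}$ with $\eta\in C_0^\infty(\Omega)$. On $\{\psi\le-k\}$ both $\rho$ and $\nabla\rho$ vanish a.e. Hence, for small $t$ of either sign, $w_t^p\ge\varphi^p/2$, $\log w_t\in W^{1,p}_\loc$ and $|\xi_t|\le C_k(|\nabla\psi|+|\nabla\rho|)$. By \eqref{der} we may differentiate \eqref{var} under the integral sign. With $W=\kappa e^{-\varphi^p}1_B$, minimality gives
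\[
\int\big(a(\nabla\psi)\cdot\nabla\rho-(p-1)|\nabla\psi|^p\rho\big)dx-\langle V,\rho\rangle_0=\int W\rho\,dx .
\]
As $k\to\infty$, $\rho\to\eta$ in $W^{1,p}$ and boundedly q.e. So the identity holds for $\eta$. This says that $\nabla\psi$ is a Hardy field with measure $W\,dx+\nu_s$.

\emph{Step 3. The identification.} We now use the field $\nabla\psi$, for which $L(\pm k\varphi)=0$. Theorem \ref{t1} gives $H\subset\HH$. If $u\in\HH$, put $u_k=\max(-k\varphi,\min(u,k\varphi))\in\T$. Then $J(u_k)\le J(u)$, and $u_k\in H$ by Lemma \ref{lideal}(ii). Thus $\E(u_k)=J(u_k)\le J(u)$. Since $u_k\to u$ a.e., we conclude that $u\in H$. \qed

\section{Appearance of the hidden energy}\label{s4}

In this section $b=\nabla\psi$ is any Hardy field of gradient form. Theorem \ref{t2} provides one. We write
\[
M(u)=\int_\Omega|ub|^p\,dx .
\]
By \eqref{young}, a function $u\in H$ has $\nabla u\in L^p(\Omega)$ if and only if $M(u)<\infty$.

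\subsection{Two modulations}

Suppose that the energy of a function is much smaller than $M$. A slow modulation along $\psi$ then produces a large hidden energy, while a fast one destroys the triangle inequality.

\begin{lemma}\label{lmod}
There are $\delta_0\in(0,1)$ and $C$, depending only on $p$, with the following property. Let $0<\delta<\delta_0$, and let $0\le w\in\D$ satisfy $M(w)=1$ and $\E(w)\le\delta^{p+2}$.

\noindent{\rm(i)} There are $j\in\mathbb Z$ and $z\in\D$, vanishing where $w$ does, such that
\[
\int_{\{j<\psi<j+1\}}|zb|^pdx=1,\qquad\E(z)\le C\delta.
\]
{\rm(ii)} If $p\ne2$, there are $f,g\in\D$, vanishing where $w$ does, such that
\[
\E(f+g)=1,\qquad\E(f)+\E(g)\le C\delta^{|p-2|}.
\]
\end{lemma}

\pf (i) Put $z_j=e^{-\delta|\psi-j|}w$. Then $Dz_j=e^{-\delta|\psi-j|}(Dw\mp\delta wb)$, and \eqref{simpl} and \eqref{G1} give
\[
L(z_j)\le Ce^{-p\delta|\psi-j|}\big(L(w)+\delta^2|wb|^p\big).
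\]
Since $\sum_{j\in\mathbb Z}e^{-p\delta|\psi-j|}\le C/\delta$, we obtain
\[
\sum_j\E(z_j)\le\frac C\delta\big(\E(w)+\delta^2\big)\le C\delta.
\]
Let $A_j=\int_{\{j<\psi<j+1\}}|z_jb|^p$. Since $b=0$ a.e.\ on $\{\psi\in\mathbb Z\}$, we have $\sum_jA_j\ge e^{-p}$. So for some $j$ we have $A_j>0$ and $\E(z_j)\le C\delta A_j$. Take $z=A_j^{-1/p}z_j$.

(ii) Let $s(t)=\operatorname{dist}(t,\mathbb Z)$ and $z=\delta\ve\,s(\psi/\ve)\,w$, where $0<\ve<1$. Then $0\le z\le\ve w$ and
\[
Dz=\delta\ve\,s(\psi/\ve)Dw\pm\delta wb\quad\text{a.e.}
\]
As $\ve\to0$, dominated convergence gives
\[
\int G(zb,Dz)\to\delta^p,\qquad\int G(wb,Dz)\to\delta^2(1+\delta)^{p-2},\qquad\int z^pd\nu_0\to0.
\]
Fix $\ve$ so small that $\E(z)\asymp\delta^p$ and $\int G(wb,Dz)\asymp\delta^2$. Since $w\le w+z\le2w$, we have $L(w+z)\asymp G(wb,Dw+Dz)$. By \eqref{G1},
\[
\E(w+z)\le C\big(\E(w)+\delta^2\big),\qquad\delta^2\le C\big(\E(w+z)+\E(w)\big).
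\]
Thus $\E(w+z)\asymp\delta^2$ if $\delta_0$ is small. For $p>2$ take $(f,g)=(w,z)$. For $p<2$ take $(f,g)=(w+z,-w)$. Multiplying both functions by $\E(f+g)^{-1/p}$ gives the claim. \qed

\subsection{Separation of the supports}

\begin{lemma}\label{lsep}
Let $u\in H$ satisfy $M(u)=\infty$, and let $\tau$ be given by \eqref{tau}. For all $t,\delta>0$ there are $t'>t$ and $0\le w\in\D$, vanishing outside $\{t<\tau<t'\}$, with $M(w)=1$ and $\E(w)\le\delta^{p+2}$.
\end{lemma}

\pf Put $w_n=\min\{1,(\tau-t)^+\}\,|U_n|$, with $U_n$ from Lemma \ref{lrec}. It vanishes where $\tau\le t$ and where $\tau$ is large. The set $A=\{\tau<t+1\}$ is relatively compact in $\Omega$, and $u$ is bounded on it. Outside $A$ we have $L(w_n)=L(U_n)$. On $A$, \eqref{G2} gives
\[
L(w_n)\le C\big(L(U_n)+|ub|^p+|u\nabla\tau|^p\big).
\]
So $\E(w_n)$ is bounded. By Fatou's lemma, $\liminf M(w_n)\ge\int_{\Omega\setminus A}|ub|^p=\infty$. Take $w=M(w_n)^{-1/p}w_n$ with $n$ large. \qed

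\noindent\emph{Proof of Theorem \ref{t3}.} \emph{Case} (A). Let $u\in H$. By \eqref{young} and Lemma \ref{lrec}, $\nabla U_n\to\nabla u$ and $U_nb\to ub$ in $L^p(\Omega)$. Also $J(w)\le C(\|\nabla w\|_p^p+M(w))+\int|w|^pd\nu_0$ for $w\in\D$. Hence $J$ stays bounded on the sum of two such approximating sequences, and $H$ is a vector space by Lemma \ref{lD}.

If $V\ge0$, then \eqref{local} with $\chi=1$ gives $\E(U_n)=\int|\nabla U_n|^pdx-\int|U_n|^pdV$. We saw that $V$ vanishes on polar sets, so \eqref{meas} applies with $\mu=V$. We obtain the same formula for $u$, with both integrals finite. Consequently $I[u;\chi_j]\to\E(u)$ along every exhaustion, and \eqref{main} gives $\Lambda(u;\chi_j)\to0$.

\medskip

\emph{Case} (B). Fix $u\in H$ with $M(u)=\infty$. Apply Lemmas \ref{lsep} and \ref{lmod} repeatedly, with $\delta$ tending to zero fast enough. We obtain numbers $t_k$ with $t_{k+1}>t_k+1$, integers $j_k$, and functions $z_k\in\D$ vanishing outside
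\[
S_k=\{t_k<\tau<t_{k+1}-1\},
\]
such that, after multiplication by constants,
\[
\int_{\{j_k<\psi<j_k+1\}}|z_kb|^pdx=k,\qquad\E(z_k)\le2^{-k}.
\]
If $p\ne2$, we also obtain $f_k,g_k\in\D$ vanishing outside $S_k$, with
\[
\E(f_k+g_k)=1,\qquad\E(f_k)+\E(g_k)\le2^{-k}.
\]
The sets $S_k$ are disjoint and $J$ is local. By Lemma \ref{lD}, the sums $z=\sum z_k$, $f=\sum f_k$ and $g=\sum g_k$ belong to $H$. Clearly $z$ satisfies \eqref{unb}. If $f+g$ belonged to $H$, we would have $J(f+g)\ge\sum_kJ(f_k+g_k)=\infty$, contrary to Theorem \ref{t1}.

To prescribe the hidden energy, choose $\ell_k\to\ell$ with $|\ell_k|\le k$. Let $h_k:\R\to[0,1]$ be Lipschitz, with $h_k'=-\ell_k/k$ on $(j_k,j_k+1)$ and $h_k'=0$ elsewhere. Put
\[
\sigma_k=\min\{1,(t_k-\tau)^+\},\qquad\chi_k=\sigma_k+(\sigma_{k+1}-\sigma_k)\,h_k(\psi).
\]
Then $\sigma_k\le\chi_k\le\sigma_{k+1}$. On $S_i$ the function $\chi_k$ equals $1$ if $i<k$, equals $h_k(\psi)$ if $i=k$, and vanishes if $i>k$. Hence $(\chi_k)$ is an exhaustion for $z$, and
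\[
\Lambda(z;\chi_k)=-\int h_k'(\psi)|z_kb|^pdx=\ell_k .
\]

\emph{The role of the constant.} If \eqref{hardy} is not sharp, then $\|\nabla\phi\|_p^p\le CI[\phi]$. Weak lower semicontinuity, applied to truncations, gives $\|\nabla u\|_p^p\le C\E(u)$ on $H$. This is case (A).

Suppose that \eqref{hardy} is sharp and has no extremal. If $\E(u)=0$ for some $u\ne0$, then $\nabla u\notin L^p$, and we are in case (B). Otherwise choose $\phi_k\in C_0^\infty(\Omega)$ with $I[\phi_k]\le2^{-k}$ and $\|\nabla\phi_k\|_p\to\infty$. By \eqref{young}, $M(\phi_k)\to\infty$. By \eqref{hc}, the functions $u_n=(\sum_{k\le n}|\phi_k|^p)^{1/p}\in\D$ satisfy $\E(u_n)\le\sum_kJ(\phi_k)\le1$. Lemma \ref{lideal}(iii) shows that their increasing limit $u$ lies in $H$. Since $M(u)\ge M(\phi_k)$ for all $k$, we are again in case (B). \qed

\subsection{On the existence of a norm}

The remaining questions from \cite{pt07,pt09} mentioned in the Introduction have the following answer.

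\begin{proposition}
Let $p\ne2$. The functional $I$ is comparable on $C_0^\infty(\Omega)$ to a convex functional if and only if \eqref{hardy} is not sharp. It is convex if and only if $V\le0$.
\end{proposition}

\pf If \eqref{hardy} is not sharp, \eqref{picone} and \eqref{young} give
\[
I[\phi]\asymp\|\nabla\phi\|_p^p+M(\phi)+\int|\phi|^pd\nu,
\]
and the right side is convex. Conversely, comparability with a convex functional and homogeneity give $I[f+g]\le C(I[f]+I[g])$. This bound passes to $\E$. If \eqref{hardy} were sharp, \eqref{young} would provide functions $w=|\phi|$ as in Lemma \ref{lmod} for all small $\delta$. Part (ii) of that lemma would contradict the bound.

If $V\le0$, then $I$ is convex. Suppose now that $I$ is convex. By \eqref{field} and mollification, it extends to a convex functional on compactly supported Lipschitz functions. Given $\eta\in C_0^\infty(\Omega)$ and $m>0$, take such a function $u$ equal to $1+m\ve\operatorname{dist}(x_1/\ve,\mathbb Z)$ near $\operatorname{supp}\eta$. There $|\nabla u|=m$. The second derivative of $I[u+t\eta]$ at $t=0$ is nonnegative, so
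\[
\langle V,u^{p-2}\eta^2\rangle\le Cm^{p-2}\int|\nabla\eta|^2dx .
\]
As $\ve\to0$, $u^{p-2}\eta^2\to\eta^2$ uniformly and weakly in $W^{1,p}$. By \eqref{field} the left side tends to $\langle V,\eta^2\rangle$. Letting $m^{p-2}\to0$ we get $\langle V,\eta^2\rangle\le0$. Every nonnegative test function is a limit of such squares, so $V\le0$. \qed

\section{The inverse power potential. Bounded and exterior domains}\label{s5}

\begin{lemma}\label{lreg}
If some Hardy field is bounded on a ball $B\Subset\Omega$, then every $u\in H$ belongs to $W^{1,p}(B)$.
\end{lemma}

\pf For $m>k$ put $w=(T_m|u|-k)^+$. By \eqref{young}, $|\nabla w|\le C(L(u)^{1/p}+k+w)$ in $B$. Let $E_k=B\cap\{|u|>k\}$. Once $|E_k|\le|B|/2$, the Sobolev--Poincar\'e and H\"older inequalities give
\[
\|w\|_{L^p(B)}\le C|E_k|^{1/N}\|\nabla w\|_{L^p(B)}.
\]
For $k$ large and fixed, these two estimates bound $w$ in $W^{1,p}(B)$ independently of $m$. Let $m\to\infty$. \qed

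\noindent\emph{Proof of Theorem \ref{t4}.} Take $\varphi=|x|^{-\gamma}$ and $b=\nabla\log\varphi=-\gamma x/|x|^2$. Then $-\operatorname{div}a(b)=p|\gamma|^p|x|^{-p}$. So $b$ is a Hardy field with $\nu=0$ in $\Omega_0$, where $\Omega_0=\R^N$ if $p<N$ and $\Omega_0=\R^N\setminus\{0\}$ if $p>N$. Since $Du=\varphi\nabla v$, the integral \eqref{weighted} is comparable to $\int L(u)$.

(i) Let $u\in H$. Its extension by zero belongs to the energy class of $\Omega_0$, so $u\in W^{1,p}_\loc(\R^N\setminus\{0\})$ by Lemma \ref{lreg}. By \eqref{young}, the sequence $\eta U_n$ is bounded in $W_0^{1,p}(\Omega)$. Hence $\eta u\in W_0^{1,p}(\Omega)$. Theorem \ref{t1} gives \eqref{weighted}.

Conversely, let $u$ satisfy both conditions and put $u_k=\varphi T_kv$, so that $L(u_k)\le L(u)$. Take smooth cutoffs $0\le\eta_n\le1$, equal to $1$ for $1/n\le|x|\le n$, supported in $1/(2n)\le|x|\le2n$, with $|\nabla\eta_n|\le C/|x|$. Then $\eta_nu_k\in W_0^{1,p}(\Omega)$ is a $W^{1,p}$ limit of test functions supported in a fixed annulus. Thus $\E(\eta_nu_k)\le\int L(\eta_nu_k)$.

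On the two transition annuli, \eqref{G2} gives $L(\eta_nu_k)\le C(L(u)+k^p|x|^{-N})$. So $\E(\eta_nu_k)$ is bounded in $n$, and $u_k\in H$. Theorem \ref{t1} now gives the bound $\E(u_k)=\int L(u_k)\le\int L(u)$, which is independent of $k$. Therefore $u\in H$.

(ii) Away from the origin we have
\[
|\nabla u|^p-V|u|^p=L(u)+\operatorname{div}\big(|u|^pa(b)\big).
\]
Integrate over $\ve<|x|<R$. The last term gives $\Lambda^\ve(u)-\Lambda^R(u)$, and the integral of $L(u)$ tends to $\E(u)$.

(iii) Write $x=e^{-t}\theta$ with $\theta\in S^{N-1}$, and set
\[
\Phi(t)=\int_{S^{N-1}}|v|^pd\theta,\qquad g(t)=\int_{S^{N-1}}G(v,v_t)\,d\theta.
\]
Then $|\Lambda^r(u)|=|\gamma|^{p-1}\Phi(-\log r)$, and $g\in L^1(\R)$ by \eqref{weighted}. Considering separately $|v_t|\le|v|$ and $|v_t|>|v|$, we see that
\[
|v|^{p-1}|v_t|\le C\big(|v|^{p/2}G(v,v_t)^{1/2}+G(v,v_t)\big).
\]
Hence $|\Phi'|\le C(\sqrt{\Phi g}+g)$, and so $|(\sqrt{1+\Phi})'|\le C(\sqrt g+g)$. Since $g$ is integrable, the Cauchy--Schwarz inequality gives $\sqrt{1+\Phi(t)}=o(|t|^{1/2})$.

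Suppose that $\Omega$ contains a punctured ball about $0$. Let $\omega(t)\ge1$ be any function with $\omega(t)=o(t)$ as $t\to\infty$. Choose $t_1$ large and $t_{k+1}>4t_k$, with $k\omega(t_k)\le2^{-k}t_k$. Take $\zeta\in C_0^\infty(1/2,2)$ with $0\le\zeta\le1$ and $\zeta(1)=1$, and put
\[
v(t)=\sum_k\big(k\omega(t_k)\big)^{1/p}\zeta(t/t_k)^2 .
\]
By \eqref{G3}, the $k$th term contributes at most $Ck\omega(t_k)/t_k$ to \eqref{weighted}. So $u=\varphi v\in H$ by (i), while $\Phi(t_k)/\omega(t_k)\to\infty$. Also $\int|ub|^pdx=|\gamma|^p\int\Phi\,dt=\infty$, which is case (B). At infinity one replaces $t$ by $-t$. \qed

\noindent\textbf{Conclusions and remarks.} (i) The singular set may be a nonsmooth boundary. Let $\Omega$ be bounded and convex, $d=\operatorname{dist}(\cdot,\partial\Omega)$, $c=(p-1)/p$ and $V=c^pd^{-p}$. The function $\psi=c\log d$ gives a Hardy field, with $\nu=-c^{p-1}d^{1-p}\Delta d\ge0$. Lemma \ref{lreg} and Proposition \ref{plevel} yield, for all $u\in H$ and with $\ve$ outside a null set,
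\[
\E(u)=\lim_{\ve\to0}\Big(\int_{\{d>\ve\}}\Big(|\nabla u|^p-c^p\frac{|u|^p}{d^p}\Big)dx+\Big(\frac c\ve\Big)^{p-1}\int_{\{d=\ve\}}|u|^pdS\Big).
\]
Here the hidden energy is added, as in the exterior problem of \cite{vzo}.

(ii) The absence of extremals is needed in the last sentence of Theorem \ref{t3}. Let $p=2$ and let $V$ be the first Dirichlet eigenvalue of a bounded domain. The inequality is sharp, but the spectral gap gives $H=H_0^1(\Omega)$, which is case (A).

\end{document}
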